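\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*\gl{\lambda}
\newcommand*\gm{\mu}
\newcommand*\gn{\nu}
\newcommand*\gD{\Delta}
\newcommand*\zvec{\mathbf{0}}
\newcommand*\kk{\Bbbk}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\cA{\mathcal{A}}
\newcommand*\cB{\mathcal{B}}
\newcommand*\cL{\mathcal{L}}
\newcommand*\cM{\mathcal{M}}
\newcommand*\cN{\mathcal{N}}
\newcommand*\wS{\widetilde{S}}
\newcommand*\void{\varnothing}
\newcommand*\signs{\{0,-,+\}}
\newcommand*\rank{\operatorname{rank}}
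\newcommand*\supp{\operatorname{supp}}
\newcommand\set[2]{\{\, #1 \mid #2 \,\}}

\title[Ballness and shellability of the bounded complex]
{The ballness and the shellability of the bounded complex of an affine oriented matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okazaki and Yanagawa proved that the bounded complex $X(\cB_\cM)$ of an affine
oriented matroid $\cM$ is a homology manifold if the element $g$ at infinity is
in general position. We prove the following.
\begin{enumerate}
\item For an arbitrary $\cM$, the complex $X(\cB_\cM)$ is a PL ball if and only
if it is Cohen--Macaulay, and we give a combinatorial criterion for this. The
criterion holds if $g$ is in general position or $\cM$ is simplicial, which
settles two conjectures recorded by Dong.
\item If $\cM$ comes from a hyperplane arrangement and $g$ is in general
position, then $X(\cB_\cM)$ is shellable.
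\item Neither hypothesis of (2) can be removed, even when $X(\cB_\cM)$ is a
ball. In particular, the bounded complex of a uniform affine oriented matroid
need not be shellable, which answers a question of Dong.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented matroid} $(E,\cL)$ axiomatizes the sign vectors of the faces of
a real linear hyperplane arrangement, and its nonzero covectors are the cells of
a regular CW sphere (see \cite{BVSWZ}). Declaring one element $g\in E$ to be the
hyperplane at infinity, we get an \emph{affine oriented matroid}
$\cM=(E,\cL,g)$. The cells whose closures lie strictly on the positive side of
$g$ form the \emph{bounded complex} $X(\cB_\cM)$. For an affine hyperplane
arrangement in $\RR^d$, it is the complex of bounded faces.

The bounded complex is contractible by a theorem of Bj\"orner and Ziegler
\cite[Theorem 4.5.7]{BVSWZ}, and Dong \cite{D} showed that it is pure and
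collapsible. It is not always a ball: the lines $x=0$, $y=0$, $x+y=\pm1$ bound
two triangles with a single common point. Zaslavsky \cite{Z} conjectured that it
is a ball for a simple arrangement, and more generally when there is no
parallelism among the hyperplanes and their intersections. The first conjecture
is the subject of \cite{D08}, whose main theorem says that $X(\cB_\cM)$ is a PL
ball if $\cM$ is uniform. Ehrenborg, Morel and Readdy \cite[Section 6]{EMR}
questioned the proof of the key lemma of that paper, and proved the conjecture
for arrangements satisfying an additional condition. In \cite[Section 5]{D08},
Dong conjectured that $X(\cB_\cM)$ is a ball if $\cM/g$ is uniform (this extends
the second conjecture of Zaslavsky), and also if $\cM$ is simplicial (this was
asked in \cite{BVSWZ}). He further asked for which $\cM$ the bounded complex is a
ball, and whether it is shellable when $\cM$ is uniform.

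Okazaki and Yanagawa \cite{OY} approached the problem through the monomial ideal
$O_\cM\subset\wS$ of Novik, Postnikov and Sturmfels \cite{NPS}. Their main
theorem states that $X(\cB_\cM)$ is a homology manifold with boundary over $\ZZ$
if $\wS/O_\cM$ is Cohen--Macaulay, and in particular if $g$ is in general
position. They obtained a ball in dimension $2$, and for arrangements in $\RR^3$,
and they conjectured that the boundary is always a homology sphere in their
setting.

Our first result decides when the bounded complex is a ball, with no genericity
assumption. Only the connected component of the underlying matroid containing
$g$ affects $X(\cB_\cM)$, so we may suppose that $\cM$ is connected. Given a
bounded face of an arrangement, remove all hyperplanes containing it, and
consider the region of the remaining arrangement in which the face lies. We call
the face \emph{cylindrical} if this region is the product of a polytope and a
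nonzero linear subspace. For the four lines above, the origin is cylindrical.
Definition~\ref{dfn:cyl} extends the notion to oriented matroids.

\begin{thm*}[cf.\ Theorem~\ref{thm:ball}]
For a connected affine oriented matroid $\cM$ and a field $\kk$, the following
are equivalent: $X(\cB_\cM)$ is a PL ball; it is a homology manifold over $\kk$;
it is Cohen--Macaulay over $\kk$; it has no cylindrical cell.
\end{thm*}

Thus the homology manifold of \cite{OY} is a PL ball, and its boundary is a PL
sphere. Both conjectures of \cite[Section 5]{D08} also follow
(Corollary~\ref{cor:cases}). As in \cite{D08}, we use Whitehead's theorem that a
collapsible PL manifold is a ball. The new ingredient is a collapsing of every
link, which allows us to apply Whitehead's theorem inductively. We do not rely on
the main theorem of \cite{D08}. This matters, because the lemma questioned in
\cite{EMR} turns out to be false (Remark~\ref{rem:Dong}).

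It is then natural to ask whether these balls are shellable. Here the answer
depends on realizability.

\begin{thm*}[cf.\ Theorem~\ref{thm:shell}]
If $\cM$ comes from an affine hyperplane arrangement and $g$ is in general
position, then $X(\cB_\cM)$ is shellable.
\end{thm*}

This applies to all simple arrangements. The shelling is explicit: the bounded
regions are sorted by a least-squares measure of how far the reversed system of
inequalities is from being solvable.

\begin{thm*}[cf.\ Theorems~\ref{thm:real-nonshell} and \ref{thm:unif-nonshell}]
There are an arrangement of $11$ hyperplanes in $\RR^7$, and a uniform affine
oriented matroid of rank $13$ on $17$ elements, whose bounded complexes are
non-shellable PL balls.
\end{thm*}

The second example is built from an oriented matroid with a mutation-free
element, an object first found by Richter-Gebert \cite{RG}.

\section{Preliminary}\label{sec:prelim}

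We use the notation of \cite{OY}, and refer to \cite{BVSWZ} for oriented matroids
and to \cite{RS} for PL topology.

Sign vectors $\gl\in\signs^E$ are ordered componentwise, with $0<+$ and $0<-$. We
write $\supp(\gl)$ for the support, $z(\gl):=E\setminus\supp(\gl)$ for the zero
set, $\gl\circ\gm$ for the composition, and
$S(\gl,\gm):=\set{e}{\gl(e)=-\gm(e)\ne0}$ for the separation set. The sign vector
$\gl^e$ is obtained from $\gl$ by reversing the sign at $e$. The covector set
$\cL$ of an oriented matroid $\cM=(E,\cL)$ contains $\zvec$, is closed under
negation and composition, and satisfies the following axiom: if $\gl,\gm\in\cL$
and $e\in S(\gl,\gm)$, then some $\gn\in\cL$ has $\gn(e)=0$ and agrees with
$\gl\circ\gm$ outside $S(\gl,\gm)$. We say that $\gn$ is obtained by
\emph{eliminating} $e$. Minimal nonzero covectors are \emph{cocircuits}, and
maximal covectors are \emph{topes}. A \emph{wall} of a tope $\tau$ is a non-loop
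element vanishing on a covector covered by $\tau$. If $\cM$ is simple, then $e$
is a wall of $\tau$ exactly when $\tau^e$ is a tope. We call $\cM$
\emph{simplicial} if $[\zvec,\tau]$ is a Boolean lattice for every tope $\tau$.

Rank, closure, spanning sets and connectedness refer to the underlying matroid,
and $r:=\rank E$. The flats are the sets $z(\gl)$ with $\gl\in\cL$, so
$A\subseteq E$ spans if and only if no nonzero covector vanishes on $A$. The
poset $\cL$ is graded, and $\gl$ has rank $r-\rank z(\gl)$ in it. The restriction
$\cM|_A$ has the covector set $\cL|_A:=\set{\gl|_A}{\gl\in\cL}$, and the
covectors vanishing on $A$ are those of the contraction $\cM/A$. If $A$ is
independent, then $\cL|_A=\signs^A$. For $\gl\in\cL$, restriction gives an
isomorphism of posets
\begin{equation}\label{eq:local}
\set{\gm\in\cL}{\gm\ge\gl}\;\cong\;\cL|_{z(\gl)}.
\end{equation}
The order complex of a poset $P$ is denoted by $\gD(P)$.

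\begin{thm}[cf.\ {\cite[Theorem 4.3.3, Corollary 4.3.7, Proposition 4.7.26]{BVSWZ}}]
\label{thm:sphere}
The poset $\cL\setminus\{\zvec\}$ is the face poset of a regular CW complex
$X(\cL)$, which is a PL $(r-1)$-sphere and whose closed cells are PL balls. If
$\gl<\gm$ in $\cL\cup\{\hat1\}$ have ranks differing by $m$, then the order
complex of the open interval $(\gl,\gm)$ is a PL $(m-2)$-sphere.
\end{thm}

The $(-1)$-sphere is the empty set. An order ideal $I\subseteq\cL$ determines a
subcomplex $X(I)$, with barycentric subdivision $\gD(I\setminus\{\zvec\})$. We
need three facts from PL topology. The join of a PL sphere with a PL sphere
(resp.\ ball) is a PL sphere (resp.\ ball). The closure of the complement of a PL
$m$-ball in a PL $m$-sphere is a PL ball (Newman's theorem). The third is the
following.

\begin{thm}[Whitehead, cf.\ {\cite[Corollary 3.28]{RS}}]\label{thm:Wh}
A PL manifold which PL collapses to a point is a PL ball.
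\end{thm}

An \emph{affine oriented matroid} is a triple $\cM=(E,\cL,g)$ in which $g\in E$
is not a loop. A covector $\gl$ with $\gl(g)=+$ is \emph{bounded} if no nonzero
covector $\gn\le\gl$ has $\gn(g)=0$. The bounded covectors form the poset
$\cB_\cM$, and $X(\cB_\cM)$ is the subcomplex given by the order ideal
$\cB_\cM\cup\{\zvec\}$. We set $\cB_\cM^{>\gl}:=\set{\gm\in\cB_\cM}{\gm>\gl}$.
If $E_0$ is the connected component containing $g$, then
$\cL=\cL|_{E_0}\times\cL|_{E\setminus E_0}$, and bounded covectors vanish outside
$E_0$. Hence
\begin{equation}\label{eq:component}
\cB_\cM\cong\cB_{\cM|_{E_0}}.
\end{equation}
In particular, $X(\cB_\cM)$ is a point if $g$ is a coloop.

The element $g$ is \emph{in general position} if it is not a coloop and every
subset of $E\setminus\{g\}$ whose closure contains $g$ is spanning. Equivalently,
$g$ is not a coloop and lies on no hyperplane of the matroid spanned by other
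elements; this is the condition used in \cite{NPS,OY}.

\begin{dfn}\label{dfn:cyl}
The \emph{recession cone} of $\gl\in\cB_\cM$ is
\[
R(\gl):=\set{\gn\in\cL}{\gn(g)=0,\ \gn(e)\le\gl(e)\text{ for all }e\in\supp(\gl)}.
\]
We call $\gl$ \emph{cylindrical} if $R(\gl)=-R(\gl)\ne\{\zvec\}$.
\end{dfn}

Observe that $R(\gl)=-R(\gl)$ if and only if $R(\gl)$ is exactly the set of
covectors vanishing on $\supp(\gl)$.

\begin{exmp}\label{exmp:arr}
Let $f_1,\dots,f_n$ be non-constant affine functions on $\RR^d$ whose linear
parts span the dual space. Their homogenizations, together with that of the
constant function $f_g:=1$, define an affine oriented matroid of rank $d+1$ on
$[n]\cup\{g\}$, where $[n]:=\{1,\dots,n\}$. The elements of $\cB_\cM$ are the
sign vectors of the bounded faces of the arrangement of the hyperplanes
$H_i:=\{f_i=0\}$. The set $R(\gl)$ consists of the sign vectors of the recession
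directions of the polyhedron
\[
P_\gl:=\set{x\in\RR^d}{\gl(i)f_i(x)\ge0\text{ for all }i\in\supp(\gl)\cap[n]}.
\]
So $\gl$ is cylindrical exactly when $P_\gl$ is the product of a polytope and a
nonzero linear subspace.
\end{exmp}

A finite simplicial complex is \emph{Cohen--Macaulay} over $\kk$ if the reduced
homology of every link, including the link of the empty face, vanishes below the
dimension of that link. By a theorem of Munkres (see \cite[Chapter II]{St}), this
holds if and only if the underlying space $X$ satisfies
$\widetilde H_i(X;\kk)=H_i(X,X\setminus\{x\};\kk)=0$ for all $i<\dim X$ and
$x\in X$. The property is inherited by links.

For $d\ge1$, a \emph{shelling} of a pure $d$-dimensional regular CW complex is an
ordering $\sigma_1,\dots,\sigma_m$ of its closed $d$-cells with the following
properties: $\partial\sigma_1$ has a shelling, and for $j\ge2$ the intersection
$\sigma_j\cap(\sigma_1\cup\dots\cup\sigma_{j-1})$ is a nonempty union of facets
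of $\sigma_j$ which come first in some shelling of $\partial\sigma_j$. For $d=0$,
every ordering is a shelling. Each union $\sigma_1\cup\dots\cup\sigma_j$ is again
shellable, and is therefore Cohen--Macaulay over every field (see
\cite[Section 4.7]{BVSWZ}).

\section{Collapsing the links of $\cB_\cM$}\label{sec:collapse}

For order ideals $I\supseteq J$ of $\cL$, we write $I\searrow J$ if there is a
chain of order ideals $J=I_0\subset I_1\subset\dots\subset I_t=I$ such that each
$I_k\setminus I_{k-1}$ consists of two comparable elements $\gm<\gm'$. In this
situation $\gm'$ covers $\gm$, since an element strictly between them would lie
in $I_{k-1}$ and force $\gm\in I_{k-1}$. If $\gm\ne\zvec$, the closed cell $\gm'$
meets $X(I_{k-1})$ in its boundary minus the open facet $\gm$, which is a PL ball
by Newman's theorem. The case $\gm=\zvec$ occurs only if $I_{k-1}=\void$, and
then $X(I_k)$ is a point. Consequently $I\searrow J\ne\void$ implies that $X(I)$
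PL collapses onto $X(J)$, and $\void\ne I\searrow\void$ implies that $X(I)$ PL
collapses to a point.

We first show that collapses can be lifted along a deletion. A similar induction
on coordinates is used for the cube complexes of ample classes in \cite{CCMW}.

\begin{lem}\label{lem:lift}
Let $e\in E$, and let $\pi:\cL\to\cL|_{E\setminus\{e\}}$ be the restriction map.
\begin{enumerate}
\item Every fiber of $\pi$ has one or three elements.
\item If $I\searrow J$ in $\cL|_{E\setminus\{e\}}$, then
$\pi^{-1}(I)\searrow\pi^{-1}(J)$ in $\cL$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $(\gm,s)$ for the extension of $\gm$ with value $s$ at $e$.

(1) If $(\gm,+),(\gm,-)\in\cL$, then $(\gm,0)\in\cL$ by elimination. If
$(\gm,0),(\gm,s)\in\cL$, then $(\gm,-s)=(\gm,0)\circ(-(\gm,s))\in\cL$.

(2) We may assume that $I\setminus J=\{\gm,\gm'\}$, where $\gm'$ covers $\gm$.
For lifts $(\gm,s),(\gm',s')\in\cL$, the composition
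\begin{equation}\label{eq:comp}
(\gm,s)\circ(\gm',s')\in\cL
\end{equation}
is a lift of $\gm'$ lying above $(\gm,s)$. In each of the following cases, we add
pairs to $\pi^{-1}(J)$ in such a way that every intermediate set is an order
ideal.

Suppose $\gm$ has three lifts. By \eqref{eq:comp} and (1), so does $\gm'$. Add
the pairs $\{(\gm,t),(\gm',t)\}$ for $t=0,+,-$ in this order.

Suppose $\gm$ and $\gm'$ both have a unique lift. These lifts are comparable by
\eqref{eq:comp}, and we add them as one pair.

Finally, suppose $\gm$ has a unique lift $(\gm,s)$ and $\gm'$ has three. If
$s=0$, the open interval between $(\gm,0)$ and $(\gm',+)$ consists of the single
element $(\gm',0)$, contrary to Theorem~\ref{thm:sphere}. Hence $s\ne0$, and
$(\gm,s)$ lies below neither $(\gm',0)$ nor $(\gm',-s)$. Add
$\{(\gm',0),(\gm',-s)\}$, and then $\{(\gm,s),(\gm',s)\}$.
\end{proof}

The next proposition concerns the cells of a subarrangement whose closures avoid
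a convex cone.

\begin{prop}\label{prop:avoid}
Let $E=A\cup F$ and $\omega\in\signs^F$, and set
\begin{align*}
C&:=\set{\gn\in\cL}{\gn|_F\le\omega},\\
K&:=\set{\gm\in\cL|_A}{\text{no nonzero $\gn\in C$ satisfies }\gn|_A\le\gm}.
\end{align*}
\begin{enumerate}
\item If $C\ne-C$, then $K\searrow\void$.
\item If $C=-C$, then $K\searrow J$, where $J$ is the covector set of a
contraction of $\cM|_A$ of rank $\rank A+\rank F-r$.
\end{enumerate}
\end{prop}

\begin{proof}
For $B\subseteq A$, define the order ideal $K_B\subseteq\cL|_B$ in the same way
as $K$, with $B$ in place of $A$. Let $L:=C\cap(-C)$. This is the set of
covectors vanishing on $F$, that is, the covector set of $\cM/F$. Choose a basis
$A_0\subseteq E\setminus F\subseteq A$ of $\cM/F$. Then $A_0$ is independent in
$\cM$, it has $r-\rank F$ elements, $A_0\cup F$ spans, and
$L|_{A_0}=\signs^{A_0}$.

\smallskip
\emph{Step 1: $K_{A_0}=\{\zvec\}$ if $C=L$, and $K_{A_0}=\void$ otherwise.}

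Since $L|_{A_0}=\signs^{A_0}$, we have $K_{A_0}\subseteq\{\zvec\}$. No nonzero
element of $L$ vanishes on $A_0$, so equality holds if $C=L$. If $C\ne L$, choose
$\gn\in C\setminus L$ with $\supp(\gn)\cap A_0$ minimal. Suppose $\gn(e)\ne0$ for
some $e\in A_0$. Take $\gn'\in L$ vanishing on $A_0\setminus\{e\}$ with
$\gn'(e)=-\gn(e)$. Eliminating $e$ gives a covector that vanishes at $e$ and
agrees with $\gn$ on $F\cup(A_0\setminus\{e\})$, contrary to the minimality. Thus
$\gn|_{A_0}=\zvec$, and $\zvec\notin K_{A_0}$.

\smallskip
\emph{Step 2: Let $A_0\subseteq B\subset A$, $e\in A\setminus B$ and
$B':=B\cup\{e\}$, and let $\pi:\cL|_{B'}\to\cL|_B$ be the restriction map. Then
$K_{B'}\searrow\pi^{-1}(K_B)$.}

The inclusion $\pi^{-1}(K_B)\subseteq K_{B'}$ is immediate. Let
$\gm\in\cL|_B\setminus K_B$, so that
\[
C_\gm:=\set{\gn\in C\setminus\{\zvec\}}{\gn|_B\le\gm}\ne\void.
\]
A lift $(\gm,t)\in\cL|_{B'}$ belongs to $K_{B'}$ if and only if no
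$\gn\in C_\gm$ has $\gn(e)\le t$. In particular, no lift belongs to $K_{B'}$ if
some element of $C_\gm$ vanishes at $e$.

Assume that no element of $C_\gm$ vanishes at $e$. Suppose $\gn,\gn'\in C_\gm$
have opposite signs at $e$. Their separation set is disjoint from $B\cup F$, so
eliminating $e$ gives a covector $\gn''$ that agrees with $\gn\circ\gn'$ on
$B\cup F$. As $B\cup F$ spans, $\gn$ does not vanish on it, and hence
$\gn''\ne\zvec$. Thus $\gn''\in C_\gm$ and $\gn''(e)=0$, a contradiction. So all
elements of $C_\gm$ have the same sign $-s$ at $e$. Composing $\gn|_{B'}$, for
some $\gn\in C_\gm$, with any lift of $\gm$, we see that $(\gm,-s)\in\cL|_{B'}$.
This lift is not in $K_{B'}$. By Lemma~\ref{lem:lift} (1), either it is the only
lift, or $(\gm,0)$ and $(\gm,s)$ are also lifts, and then both are in $K_{B'}$.

Therefore $K_{B'}\setminus\pi^{-1}(K_B)$ is a union of pairs
$\{(\gm,0),(\gm,s)\}$, at most one for each $\gm$. Add these pairs to
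$\pi^{-1}(K_B)$ following a linear extension of the order on the elements $\gm$.
Every intermediate set is an order ideal, and Step 2 is proved.

\smallskip
Now add the elements of $A\setminus A_0$ one at a time. Step 2 and
Lemma~\ref{lem:lift} (2) give
\[
K\searrow\set{\gm\in\cL|_A}{\gm|_{A_0}\in K_{A_0}}.
\]
By Step 1, the right-hand side is empty if $C\ne-C$. If $C=-C$, it is the
covector set of $(\cM|_A)/A_0$, whose rank is $\rank A-\#A_0$.
\end{proof}

\begin{cor}\label{cor:links}
Let $\cM$ be an affine oriented matroid of rank $r$. Then $X(\cB_\cM)$ PL
collapses to a point. For $\gl\in\cB_\cM$, put $c:=\rank z(\gl)$ and
$k:=r-\rank\supp(\gl)$. Exactly one of the following holds.
\begin{enumerate}
\item $R(\gl)=\{\zvec\}$, and $\gD(\cB_\cM^{>\gl})$ is a PL $(c-1)$-sphere.
\item $R(\gl)\ne-R(\gl)$, and $\gD(\cB_\cM^{>\gl})$ PL collapses to a point.
\item $\gl$ is cylindrical, $k\ge1$, and $\gD(\cB_\cM^{>\gl})$ PL collapses onto
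a $(c-k-1)$-sphere.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:avoid} with $A=E$, $F=\{g\}$ and $\omega(g)=-$. Then
$K=\cB_\cM\cup\{\zvec\}$, and $C\ne-C$ because $g$ is not a loop. This gives the
first assertion, which is due to Dong \cite{D}.

Next take $A=z(\gl)$ and $F=\supp(\gl)$, and let $\omega$ be $\gl|_F$ with the
value at $g$ changed to $0$. Then $C=R(\gl)$. If $\gm\ge\gl$, a covector $\gn$
satisfies $\gn\le\gm$ and $\gn(g)=0$ if and only if $\gn\in R(\gl)$ and
$\gn|_A\le\gm|_A$. Hence \eqref{eq:local} identifies
$\cB_\cM^{>\gl}\cup\{\gl\}$ with $K$, and in particular $K\ne\void$. If
$R(\gl)=\{\zvec\}$, then $K=\cL|_A$, and (1) follows from
Theorem~\ref{thm:sphere}. Cases (2) and (3) follow from
Proposition~\ref{prop:avoid}. In (3), a nonzero covector vanishes on
$\supp(\gl)$, so $k\ge1$.
\end{proof}

We also recover the purity theorem of \cite{D}, in the following form.

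\begin{cor}\label{cor:pure}
If $\cM$ is connected, then $X(\cB_\cM)$ is pure of dimension $r-1$.
\end{cor}

\begin{proof}
Let $\gl$ be maximal in $\cB_\cM$, so that $\cB_\cM^{>\gl}=\void$. By
Corollary~\ref{cor:links}, either $c=0$ or $c=k\ge1$. In the latter case
$z(\gl)$ and $\supp(\gl)$ are nonempty complementary sets whose ranks add up to
$r$, contrary to the connectedness. So $c=0$, and $\gl$ is a tope.
\end{proof}

\section{$\cB_\cM$ is Cohen--Macaulay implies $\cB_\cM$ is a PL ball}
\label{sec:ball}

We are ready to prove the first main result. By \eqref{eq:component}, the
connectedness assumption loses no generality.

\begin{thm}\label{thm:ball}
Let $\cM$ be a connected affine oriented matroid of rank $d+1$, and let $\kk$ be
a field. The following conditions are equivalent.
\begin{enumerate}
\item $X(\cB_\cM)$ is a PL $d$-ball.
\item $X(\cB_\cM)$ is a homology manifold over $\kk$, possibly with boundary.
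\item $X(\cB_\cM)$ is Cohen--Macaulay over $\kk$.
\item No element of $\cB_\cM$ is cylindrical.
\end{enumerate}
The implication {\rm(4) $\Rightarrow$ (1)} holds without the connectedness. Under
these conditions, the boundary of $X(\cB_\cM)$ is a PL $(d-1)$-sphere, and it
consists of the cells $\gl$ with $R(\gl)\ne\{\zvec\}$.
\end{thm}

\begin{proof}
Clearly (1) implies (2) and (3). Set $X:=X(\cB_\cM)$. By
Corollary~\ref{cor:pure}, we have $\dim X=d$, so each of (2) and (3) implies that
$H_i(X,X\setminus\{x\};\kk)=0$ for all $i<d$ and $x\in X$. Suppose that $\gl$ is
cylindrical, and let $c,k$ be as in Corollary~\ref{cor:links}. The link of the
vertex $x:=\gl$ in $\gD(\cB_\cM)$ is the join of the $(d-c-1)$-sphere
$\gD((\zvec,\gl))$ and $\gD(\cB_\cM^{>\gl})$. It is therefore homotopy equivalent
to a $(d-k-1)$-sphere, and $H_{d-k}(X,X\setminus\{x\};\kk)\ne0$. Since $k\ge1$,
this shows that each of (2) and (3) implies (4).

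Assume (4). For $\gl\in\cB_\cM\cup\{\zvec\}$, put $c(\gl):=\rank z(\gl)$. We
prove the following by induction on $c(\gl)$: the complex $\gD(\cB_\cM^{>\gl})$
has dimension $c(\gl)-1$, it is a PL sphere if $\gl\ne\zvec$ and
$R(\gl)=\{\zvec\}$, and it is a PL ball otherwise.

The first case is Corollary~\ref{cor:links} (1). In all other cases, (4) and
Corollary~\ref{cor:links} show that $\gD(\cB_\cM^{>\gl})$ PL collapses to a
point. As $\cB_\cM\cup\{\zvec\}$ is an order ideal, the link of a vertex $\gm$ in
this complex is
\[
\gD((\gl,\gm))*\gD(\cB_\cM^{>\gm}),
\]
where the interval is taken in $\cL$. The first factor is a PL sphere of
dimension $c(\gl)-c(\gm)-2$. By induction, the second is a PL sphere or ball of
dimension $c(\gm)-1$. So every vertex link is a PL sphere or ball of dimension
$c(\gl)-2$, and $\gD(\cB_\cM^{>\gl})$ is a PL manifold of dimension $c(\gl)-1$.
It is a PL ball by Theorem~\ref{thm:Wh}. This completes the induction.

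Taking $\gl=\zvec$, we obtain (1). A cell $\gl$ lies in the boundary of $X$
exactly when $\gD(\cB_\cM^{>\gl})$ is a ball, that is, when
$R(\gl)\ne\{\zvec\}$.
\end{proof}

The next two lemmas help to verify condition (4).

\begin{lem}\label{lem:cyl}
If $\gl$ is cylindrical, then $\supp(\gl)$ does not span. If moreover $g$ is not
a coloop, then $g$ lies in the closure of $\supp(\gl)\setminus\{g\}$.
\end{lem}

\begin{proof}
The first assertion is contained in Corollary~\ref{cor:links} (3). Put
$A:=\supp(\gl)\setminus\{g\}$, which is nonempty if $g$ is not a coloop. If $g$
is not in the closure of $A$, there is a covector $\gm$ vanishing on $A$ with
$\gm(g)=-$. Eliminating $g$ between $\gl$ and $\gm$, we get $\gn\in R(\gl)$ with
$\gn|_A=\gl|_A$. Then $-\gn\notin R(\gl)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:simplicial}
In a connected simplicial oriented matroid, the supports of any two cocircuits
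intersect.
\end{lem}

\begin{proof}
Suppose that two cocircuits have disjoint supports. Choose a tope $\tau$ above
their composition; it lies above both of them. Let $\gn_1,\dots,\gn_r$ be the
cocircuits below $\tau$. For $I\subseteq[r]$, the composition $\gn_I$ of the
$\gn_i$ with $i\in I$ has rank $\#I$ in $\cL$. Let $G$ be the graph on $[r]$ in
which $i$ and $j$ are adjacent if $\supp(\gn_i)\cap\supp(\gn_j)\ne\void$. By
assumption, $G$ is not complete. It is connected: if $[r]$ were split into
nonempty parts $I,I'$ with no edge between them, then $z(\gn_I)$ and
$z(\gn_{I'})$ would partition $E$ into nonempty sets of ranks $r-\#I$ and
$r-\#I'$, and these ranks add up to $r$.

Hence we may assume that $2$ is adjacent to $1$ and $3$, while $1$ and $3$ are
not adjacent. The contraction $\cM':=\cM/z(\gn_{\{1,2,3\}})$ is simplicial of
rank $3$. Its ground set is the union of the supports of its cocircuits
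$\gn_1,\gn_2,\gn_3$, and the second support meets the other two, so $\cM'$ is
connected. Since $\gn_{\{1,3\}}<\gn_{\{1,2,3\}}$, it has an element $h$ with
$\gn_1(h)=\gn_3(h)=0$. By Corollary~\ref{cor:pure}, $\cM'$ has a tope that is
bounded with respect to $h$, and this tope is a triangle.

Choose a wall for each of the three edges of the triangle. Every element vanishes
on $\gn_1$ or on $\gn_3$, so we may assume that two of these walls vanish on
$\gn_1$. They form a set of rank $2$, and hence the common vertex of the two
corresponding edges is $\pm\gn_1$. As $\gn_1(h)=0$, this contradicts the
boundedness.
\end{proof}

\begin{cor}\label{cor:cases}
Let $\cM$ be any affine oriented matroid. In each of the following cases,
$X(\cB_\cM)$ is a PL ball, and its boundary is a PL sphere.
\begin{enumerate}
\item $g$ is in general position.
\item $\cM/g$ is uniform.
\item $\cM$ is simplicial.
\item The support of every cocircuit $\gn$ with $\gn(g)=+$ is spanning.
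\item The ring $\wS/O_\cM$ of \cite{NPS,OY} is Cohen--Macaulay.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $g$ is not a coloop.

(1) By Lemma~\ref{lem:cyl}, there is no cylindrical covector.

(2) If $g$ lies in the closure of $A\subseteq E\setminus\{g\}$, then $A$ is
dependent in $\cM/g$. Hence $A$ spans $\cM/g$, and it also spans $\cM$. Thus (1)
applies.

(3) The connected component containing $g$ is a contraction of $\cM$, so it is
simplicial, and we may assume that $\cM$ is connected. If $\gl$ were cylindrical,
a cocircuit below $\gl$ and a cocircuit below a nonzero element of $R(\gl)$ would
have disjoint supports, contrary to Lemma~\ref{lem:simplicial}.

(4) Every $\gl\in\cB_\cM$ lies above a cocircuit $\gn$ with $\gn(g)=+$. So
$\supp(\gl)$ spans, and $\gl$ is not cylindrical.

(5) By \cite[Corollary 3.6]{OY}, $X(\cB_\cM)$ is Cohen--Macaulay. Now use
\eqref{eq:component} and Theorem~\ref{thm:ball}.
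\end{proof}

\begin{rem}
(1) Cases (1) and (5) strengthen \cite[Corollary 6.3]{OY}, and they prove the
conjecture on the boundary stated after \cite[Corollary 6.7]{OY}. Cases (2) and
(3) are the two conjectures of \cite[Section 5]{D08}. Case (2) includes all
uniform affine oriented matroids.

(2) For an arrangement in $\RR^d$, case (4) says that the normals of the
hyperplanes missing any given vertex span $\RR^d$. This holds if the arrangement
is essential and each hyperplane is parallel to another one, as for the Shi and
Catalan arrangements. So parallelism in itself is not an obstruction.

(3) The underlying matroid and $g$ do not decide whether $X(\cB_\cM)$ is a ball.
Adding the lines $x+y=\pm1$ to the coordinate axes, or adding $x+y=1$ and
$x+y=2$, gives the same matroid. The origin is cylindrical in the first
arrangement, whereas the second has a disk as its bounded complex.
\end{rem}

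\section{Shellability for hyperplane arrangements}\label{sec:shell}

In this section, $\cM$ comes from distinct hyperplanes $H_i=\{f_i=0\}$,
$i\in[n]$, in $\RR^d$ with $d\ge1$, as in Example~\ref{exmp:arr}, and $g$ is in
general position. (Loops and repeated hyperplanes do not affect the bounded
complex.) A set $N\subseteq[n]$ is spanning if the $f_i$ with $i\in N$ span the
space of all affine functions on $\RR^d$. Our hypothesis says that $[n]$ is
spanning, and that
\begin{equation}\label{eq:gp}
1\in\operatorname{span}\set{f_i}{i\in N}\quad\Longrightarrow\quad
N\text{ is spanning}.
\end{equation}

\begin{lem}\label{lem:weights}
There are positive numbers $a_1,\dots,a_n$ with the following property. For every
spanning set $N$, the minimizer $p_N$ of the strictly convex function
$Q_N:=\sum_{i\in N}a_if_i^2$ lies on none of $H_1,\dots,H_n$.
\end{lem}

\begin{proof}
Fix $N$ and $j\in[n]$. By Cramer's rule, $f_j(p_N)$ is a rational function of
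$a=(a_1,\dots,a_n)$. Its denominator, the Hessian determinant of $Q_N$, is
nonzero whenever $a\ge0$ and $\set{i\in N}{a_i>0}$ is spanning. It suffices to
show that this function is not identically zero.

Choose a basis $B\subseteq N$, and write $1=\sum_{i\in B}c_if_i$. By
\eqref{eq:gp}, all $c_i$ are nonzero. So the functions $c_if_i$ are the
barycentric coordinates of a $d$-simplex. Take a point $x\notin H_j$ in its
interior, and set $a_i:=c_i/f_i(x)>0$ for $i\in B$ and $a_i:=0$ for $i\notin B$.
Then $\nabla Q_N(x)=2\sum_{i\in B}c_i\nabla f_i=0$. Hence $p_N=x$, and
$f_j(p_N)\ne0$.
\end{proof}

Fix such numbers $a_i$, and write $t_+:=\max(t,0)$. For $\tau\in\{-,+\}^n$, set
\[
\Phi_\tau(x):=\sum_{i=1}^na_i\,\bigl(\tau(i)f_i(x)\bigr)_+^2,\qquad
u(\tau):=\min_{x\in\RR^d}\Phi_\tau(x).
\]
The function $\Phi_\tau$ is convex and continuously differentiable. The minimum
exists, since it is the squared distance, in a weighted Euclidean norm on
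$\RR^n$, between two polyhedra: the image of $(f_1,\dots,f_n)$ and the closed
orthant with signs $-\tau$. We identify a region of the arrangement with its sign
vector.

\begin{lem}\label{lem:u}
A region $\tau$ is bounded if and only if $u(\tau)>0$. In this case $\Phi_\tau$
has a unique minimizer $p_\tau$, which lies on no $H_j$. Moreover, if we set
\[
V(\tau):=\set{i\in[n]}{\tau(i)f_i(p_\tau)<0},
\]
then the following hold for every $\tau'\in\{-,+\}^n$ with $\tau'\ne\tau$.
\begin{enumerate}
\item If $S(\tau,\tau')\cap V(\tau)=\void$, then $u(\tau')<u(\tau)$.
\item If $S(\tau,\tau')\subseteq V(\tau)$, then $u(\tau')>u(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be a minimizer of $\Phi_\tau$. If $u(\tau)=0$, then $\tau(i)f_i(p)\le0$
for all $i$. For a point $x$ of the open region $\tau$, the ray
$x+\RR_{\ge0}(x-p)$ then stays in $\tau$, so $\tau$ is unbounded.

Assume $u(\tau)>0$, and put $N:=\set{i}{\tau(i)f_i(p)>0}$. The equation
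$\nabla\Phi_\tau(p)=0$ says that $\sum_{i\in N}a_if_i(p)f_i$ is a constant
function. Evaluating at $p$, we get
\begin{equation}\label{eq:relation}
\sum_{i\in N}a_if_i(p)\,f_i=u(\tau)>0.
\end{equation}
By \eqref{eq:gp}, $N$ is spanning. Every summand in \eqref{eq:relation} is
positive on $\tau$, so each $f_i$ with $i\in N$ is bounded on $\tau$. Hence
$\tau$ is bounded. We also have $\nabla Q_N(p)=0$, so $p=p_N$ lies on no $H_j$.

The convex function $\Psi:=\sum_{i\in N}a_i(\tau(i)f_i)_+^2$ coincides with $Q_N$
near $p$. Therefore $p$ is its unique minimizer, and $\Psi(p)=u(\tau)$. Since
$\Phi_\tau\ge\Psi$, the minimizer of $\Phi_\tau$ is unique as well, and
$V(\tau)=[n]\setminus N$.

In case (1), $\Phi_{\tau'}(p)$ is obtained from $\Phi_\tau(p)$ by omitting some
positive terms. Thus $u(\tau')\le\Phi_{\tau'}(p)<u(\tau)$.

In case (2), $\tau'$ agrees with $\tau$ on $N$. Hence
$\Phi_{\tau'}(x)\ge\Psi(x)>u(\tau)$ for $x\ne p$, while
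$\Phi_{\tau'}(p)=u(\tau)+\sum_{i\in S(\tau,\tau')}a_if_i(p)^2>u(\tau)$. As
$\Phi_{\tau'}$ attains its minimum, $u(\tau')>u(\tau)$.
\end{proof}

A facet of a $d$-polytope $P\subset\RR^d$ is \emph{visible} from a point $p$ if
its hyperplane strictly separates $p$ from the interior of $P$. By the theorem of
Bruggesser and Mani \cite{BM} (see \cite[Theorem 8.12]{Zi}), if $p\notin P$ lies
on no facet hyperplane, then $\partial P$ has a shelling in which the facets
visible from $p$ come first.

\begin{thm}\label{thm:shell}
Let $\cM$ come from an affine hyperplane arrangement, and assume that $g$ is in
general position. Then every ordering of the bounded regions by weakly decreasing
values of $u$ is a shelling of $X(\cB_\cM)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cyl} and Theorem~\ref{thm:ball}, $X(\cB_\cM)$ is pure of
dimension $d$. Let $\tau$ be a bounded region other than the first one, and let
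$P$ be its closure. We claim that $P$ meets the union of the earlier closed
regions exactly in the facets visible from $p_\tau$.

A visible facet lies on a hyperplane $H_e$ with $e\in V(\tau)$, and the region on
its other side is $\tau^e$. By Lemma~\ref{lem:u} (2), we have
$u(\tau^e)>u(\tau)>0$. So $\tau^e$ is bounded and precedes $\tau$.

Conversely, let $\gl$ be a nonempty face of $P$ contained in the closure of an
earlier region $\tau'$. Then $S(\tau,\tau')\subseteq z(\gl)$. Since
$u(\tau')\ge u(\tau)$, Lemma~\ref{lem:u} (1) shows that $z(\gl)$ meets $V(\tau)$.
Thus $p_\tau$ lies outside the cone
\[
\set{x\in\RR^d}{\tau(i)f_i(x)\ge0\text{ for all }i\in z(\gl)}.
\]
This is the tangent cone of $P$ at $\gl$, so it is already defined by the
inequalities of the facets of $P$ containing $\gl$. One of these facets is
therefore visible from $p_\tau$. The claim follows.

If $p_\tau\in P$, then $V(\tau)=\void$, and Lemma~\ref{lem:u} (1) forces $\tau$
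to be the first region. Hence $p_\tau\notin P$. So the set of visible facets is
nonempty, and it begins a shelling of $\partial P$ by the theorem of Bruggesser
and Mani. The boundary of the first region is shellable by the same theorem.
\end{proof}

\begin{rem}
(1) Suppose $\cM$ is realizable and $\wS/O_\cM$ is Cohen--Macaulay. By
Corollary~\ref{cor:pure} and \cite[Theorem 4.9]{OY}, $g$ is in general position
in its connected component. Hence $X(\cB_\cM)$ is shellable in this case too.

(2) Lemma~\ref{lem:u} orients the edges of the cube $\{-,+\}^n$ by means of
convex quadratic programs. Orientations of a similar kind are known in the theory
of unique sink orientations; see \cite{GS}.
\end{rem}

\section{$\cB_\cM$ is a PL ball does not imply $\cB_\cM$ is shellable}
\label{sec:nonshell}

Both examples of this section are detected in the link of a vertex. For a finite
set $D$, we regard the elements of $\{-,+\}^D$ as the facets of the boundary of
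the cross-polytope on $D$. An ordering of $\Gamma\subseteq\{-,+\}^D$ is called
\emph{admissible} if every nonempty initial segment generates a Cohen--Macaulay
complex, over some fixed field. Every shelling of the complex generated by
$\Gamma$ is admissible.

\begin{lem}\label{lem:last}
\begin{enumerate}
\item Let $\gl\in\cB_\cM$, and assume that $z(\gl)$ is independent. A shelling of
$X(\cB_\cM)$ induces an admissible ordering of
$\set{\tau|_{z(\gl)}}{\tau\ge\gl\text{ is a bounded tope}}$.
\item Let $\tau$ be the last element in an admissible ordering of
$\Gamma\subseteq\{-,+\}^D$, and let $J\subseteq D$ satisfy $\tau^e\in\Gamma$ for
all $e\in J$. Then $\Gamma$ contains every element of $\{-,+\}^D$ that agrees
with $\tau$ outside $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P$ be the face poset of the complex generated by an initial segment of
the shelling, with $\gl\in P$. Then $\gD(P)$ is Cohen--Macaulay. So is
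$\gD(P^{>\gl})$, which is the link of a maximal chain of $(\zvec,\gl]$. By
\eqref{eq:local}, $\gD(P^{>\gl})$ is the barycentric subdivision of the complex
generated by the restrictions $\tau|_{z(\gl)}$ of the topes $\tau\ge\gl$ in the
segment.

(2) We may assume $m:=\#J\ge2$. Let $\Lambda$ be the link of the face
$\tau|_{D\setminus J}$ in the complex generated by $\Gamma\setminus\{\tau\}$. It
is an $(m-1)$-dimensional Cohen--Macaulay subcomplex of the boundary $\Sigma$ of
the cross-polytope on $J$. It contains the boundary of the facet
$\sigma:=\tau|_J$, but not $\sigma$ itself. Since
$\widetilde H_{m-2}(\Lambda)=0$, we have $\partial\sigma=\partial\gamma$ for a
chain $\gamma$ of $\Lambda$. Then $\sigma-\gamma$ is a nonzero top-dimensional
cycle of the sphere $\Sigma$, so it involves every facet of $\Sigma$.
\end{proof}

Part (2) is a form of the known relation between shellings of subcomplexes of the
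cross-polytope and corners of ample classes; see \cite{CCMW}.

We first show that general position is needed in Theorem~\ref{thm:shell}. Let
$\cA$ be the arrangement in the affine space
\[
U:=\Bigl\{\,x\in\RR^8\Bigm|\sum_{i=1}^8(9-2i)x_i=1\,\Bigr\}\cong\RR^7
\]
consisting of the eight hyperplanes $x_i=0$ and the three hyperplanes
\[
\sum_{i=1}^8x_i=-100,\qquad \sum_{i=1}^8i^2x_i=-100,\qquad
\sum_{i=1}^8(1+i^2)x_i=100.
\]

\begin{thm}\label{thm:real-nonshell}
The bounded complex of $\cA$ is a PL $7$-ball which is not shellable.
\end{thm}

\begin{proof}
For a polynomial $q(t)$ of degree at most $2$, put
$\ell_q(x):=\sum_{i=1}^8q(i)x_i$. Set
\[
q_0:=9-2t,\quad q_1:=100q_0+1,\quad q_2:=100q_0+t^2,\quad q_3:=100q_0-1-t^2.
\]
Then $U=\{\ell_{q_0}=1\}$, and the last three hyperplanes are $\ell_{q_j}=0$ for
$j=1,2,3$. The following facts are checked directly.
\begin{itemize}
\item[(a)] $q_1,q_2,q_3$ form a basis of the polynomials of degree at most $2$,
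and their sum is $300q_0$.
\item[(b)] On $[8]$, each $q_j$ has the sign vector $\tau_0:=(+,+,+,+,-,-,-,-)$.
\item[(c)] For $j=1,2,3$, the function $q_j/q_0$ is injective on $[8]$.
\end{itemize}
For (c), note that each of $1/q_0$, $t^2/q_0$ and $(1+t^2)/q_0$ is positive and
increasing on $\{1,\dots,4\}$, and negative and increasing on $\{5,\dots,8\}$.

\smallskip
\emph{The bounded complex is a ball.} Suppose that $\gl$ is cylindrical. Let
$A\subseteq[8]$ and $A'\subseteq[3]$ index the hyperplanes of the two kinds that
do not contain the face $\gl$. The coordinate hyperplanes have no common point in
$U$, so $A\ne\void$. The recession cone of $P_\gl$ is a nonzero linear subspace.
It thus contains a vector $w\ne0$ with $w_i=0$ for $i\in A$ and $\ell_{q_j}(w)=0$
for $j\in A'\cup\{0\}$. Since all inequalities defining this cone hold with
equality on it, the Farkas lemma gives an identity of linear forms on $\RR^8$
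\[
\sum_{i\in A}y_ix_i+\sum_{j\in A'}y'_j\ell_{q_j}=b\,\ell_{q_0}
\]
in which all $y_i$ and $y'_j$ are nonzero. The polynomial
$q:=bq_0-\sum_{j\in A'}y'_jq_j$ is then nonzero, and its set of zeros in $[8]$ is
$[8]\setminus A$. So this set has at most two elements. It contains the support
of $w$, which has at least two elements because $\ell_{q_0}(w)=0$. Hence both
sets are equal to a pair $\{i,i'\}$. In particular $q$ is not a multiple of
$q_0$, and there is some $j\in A'$. Now $\ell_{q_0}(w)=\ell_{q_j}(w)=0$ gives
$q_j(i)/q_0(i)=q_j(i')/q_0(i')$, contrary to (c). By Theorem~\ref{thm:ball}, the
bounded complex is a PL $7$-ball.

\smallskip
\emph{The bounded complex is not shellable.} Put
$W:=\set{x\in U}{\ell_{q_j}(x)>0\text{ for }j=1,2,3}$. We label each region in
$W$ by the sign vector $\tau\in\{-,+\}^8$ of its coordinates. The label $-\tau_0$
does not occur, since $\ell_{q_0}>0$ on $U$. For $i\in[8]$, let $v_i$ be the
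point of $U$ on the $i$-th coordinate axis. By (b), $v_i\in W$. It lies on
exactly seven hyperplanes, which are independent. The regions around $v_i$ are
the regions in $W$ with $\tau(i)=\tau_0(i)$, and all such labels occur.

By (a), the recession cone of the region $\tau$ in $W$ is
\[
\set{w\in\RR^8}{\tau(i)w_i\ge0\text{ for all }i,\ \ \ell_q(w)=0
\text{ for all $q$ with }\deg q\le2}.
\]
By Gordan's theorem, this cone is zero if and only if $\tau$ is the sign vector
of $(q(1),\dots,q(8))$ for some $q$ of degree at most $2$. This means that $\tau$
belongs to the set $\Gamma$ of sign vectors with at most two sign changes.
Equivalently, $\tau^{-1}(+)$ is a cyclic interval of $\ZZ/8\ZZ$, possibly empty
or full.

Suppose there is a shelling. Let $\tau$ be the last of the bounded regions in
$W$, and put $J_0:=\set{e\in[8]}{\tau^e\in\Gamma}$. We claim that some $i$
satisfies
\[
\tau(i)=\tau_0(i)\quad\text{and}\quad\#(J_0\setminus\{i\})\ge3.
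\]
If neither sign occurs exactly once in $\tau$, then $\#J_0\ge4$, and the claim
follows from $\tau\ne-\tau_0$. Otherwise $\tau$ has the same sign $s$ at all
places except one place $m$, and $J_0=\{m-1,m,m+1\}$ modulo $8$. Since $\tau_0$
takes the value $s$ four times, we can choose $i\notin J_0$ with
$\tau_0(i)=s=\tau(i)$.

Choose a three-element set $J\subseteq J_0\setminus\{i\}$. The region $\tau$ is
the last bounded region around $v_i$, and $\tau^e$ is a bounded region around
$v_i$ for each $e\in J$. By Lemma~\ref{lem:last}, every sign vector agreeing with
$\tau$ outside $J$ belongs to $\Gamma$. One of these alternates on the four
places $J\cup\{i\}$, so it has at least three sign changes. This is a
contradiction.
\end{proof}

Next we show that realizability is needed. For a uniform oriented matroid $\cN$
on $D\cup\{h\}$, where $h\notin D$, set
\[
\Gamma(\cN):=\set{\tau\in\{-,+\}^D}{(\tau,+)\text{ is a tope of }\cN}.
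\]
Every such set appears as a vertex link in a bounded complex.

\begin{prop}\label{prop:link}
Let $\cN$ be a uniform oriented matroid of rank $\rho\ge2$ on $D\cup\{h\}$. There
are a uniform affine oriented matroid $\cM$ of rank $\#D+1$ on $\#D+\rho+1$
elements and a cocircuit $\gl\in\cB_\cM$ with $z(\gl)=D$, such that the
restrictions to $D$ of the bounded topes above $\gl$ form the set $\Gamma(\cN)$.
\end{prop}

\begin{proof}
We use lexicographic extensions \cite[Section 7.2]{BVSWZ}. Given an ordered basis
$e_1,\dots,e_\rho$ and a sign $\alpha\ne0$, there is a rank-preserving extension
by one element, denoted by $[e_1^\alpha,\dots,e_\rho^\alpha]$, in which each
cocircuit $\gn$ extends to a cocircuit with value $\alpha\gn(e_i)$ at the new
element. Here $i$ is the least index with $\gn(e_i)\ne0$. This value is never
zero, so the extension preserves uniformity.

Choose a basis $h,b_2,\dots,b_\rho$ of $\cN$, and put $s_1:=h$. Add elements
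$s_2,\dots,s_\rho$ one after another, each by the extension
$[h^+,b_2^+,\dots,b_\rho^+]$, and call the result $\cN'$. The set
$B:=\{s_1,\dots,s_\rho\}$ is a basis of $\cN'$. Add $g$ by the extension
$[s_1^-,\dots,s_\rho^-]$ to obtain $\cN''$, and let $\cM$ be the dual of $\cN''$.
It is uniform, with the stated rank and number of elements.

For each $i$, the cocircuit of $\cN''$ that vanishes on $B\setminus\{s_i\}$ has
opposite signs at $s_i$ and $g$. By orthogonality, the sign vector $\gl$ which is
$+$ on $B\cup\{g\}$ and $0$ on $D$ is a circuit of $\cN''$. So it is a cocircuit
of $\cM$, and $\gl\in\cB_\cM$. The topes above $\gl$ are the sign vectors
$(\tau,+_B,+)$ with $\tau\in\{-,+\}^D$. Such a tope is bounded if and only if no
nonzero covector of $\cM/g$ lies below $(\tau,+_B)$. Since $\cM/g$ is the dual of
$\cN'$, the Farkas lemma for oriented matroids \cite[Section 3.4]{BVSWZ} shows
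that this holds if and only if $(\tau,+_B)$ is a tope of $\cN'$.

If $(\tau,+_B)$ is a tope of $\cN'$, then $\tau\in\Gamma(\cN)$ by restriction.
Conversely, let $\tau\in\Gamma(\cN)$. Some cocircuit $\gn\le(\tau,+)$ of $\cN$
has $\gn(h)=+$. By construction, it extends to a cocircuit $\gn'$ of $\cN'$ that
is $+$ on $B$. Composing $\gn'$ with any covector of $\cN'$ extending $(\tau,+)$,
we obtain $(\tau,+_B)$.
\end{proof}

An element of an oriented matroid is \emph{mutation-free} if it is not a wall of
any simplicial tope. We use the following known result; see also the account in
\cite[Section 1]{GK}.

\begin{thm}[Richter-Gebert \cite{RG}, Hall \cite{Ha}]\label{thm:Hall}
There is a uniform oriented matroid of rank $4$ with a mutation-free element. The
example of \cite{RG} has $20$ elements, and that of \cite{Ha} has $13$.
\end{thm}

The next lemma is essentially the obstruction to shellability found by Hall (see
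\cite{Ha,CCMW}). We include the short proof.

\begin{lem}\label{lem:noorder}
If $\cN$ is uniform of rank $4$ and $h$ is mutation-free, then $\Gamma(\cN)$ has
no admissible ordering.
\end{lem}

\begin{proof}
Let $\tau$ be the last element of an admissible ordering. The tope $(\tau,+)$ has
at least four walls, and it has exactly four only if it is simplicial. As $h$ is
mutation-free, there is a set $J\subseteq D$ of four walls. By
Lemma~\ref{lem:last} (2), every sign pattern on $J$ occurs in a tope that is $+$
at $h$. But $J\cup\{h\}$ is the support of a circuit, which we may take to be $+$
at $h$. A tope agreeing with this circuit on $J\cup\{h\}$ violates orthogonality.
\end{proof}

\begin{thm}\label{thm:unif-nonshell}
There is a uniform affine oriented matroid of rank $13$ on $17$ elements whose
bounded complex is a PL $12$-ball which is not shellable.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:link} to Hall's example, for which $\#D=12$ and
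$\rho=4$. The bounded complex of the resulting $\cM$ is a PL $12$-ball by
Lemma~\ref{lem:cyl} and Theorem~\ref{thm:ball}. By Lemma~\ref{lem:last} (1), a
shelling would induce an admissible ordering of $\Gamma(\cN)$, contrary to
Lemma~\ref{lem:noorder}.
\end{proof}

Starting from Richter-Gebert's example instead, we get one of rank $20$ on $24$
elements.

\begin{rem}\label{rem:Dong}
The proof in \cite{D08} depends on its Lemma 4.7 (Lemma 4.6 in the arXiv
version). That lemma asserts that, for a uniform $\cM$ and $\gl\in\cB_\cM$, the
\emph{unbounded} topes above $\gl$ generate a shellable subcomplex of the
cross-polytope on $z(\gl)$. This is false in general. Indeed, let $\cN$ be as in
Lemma~\ref{lem:noorder}, and apply Proposition~\ref{prop:link} to its dual
$\cN^*$. Since $\cN$ is uniform, each sign vector without zeros is a tope of
exactly one of $\cN$ and $\cN^*$. So the unbounded topes above $\gl$ restrict to
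$\{-,+\}^D\setminus\Gamma(\cN^*)=\Gamma(\cN)$, which has no shelling. The main
theorem of \cite{D08} remains true, by Corollary~\ref{cor:cases}.
\end{rem}

We do not know the least dimensions in which examples as in
Theorems~\ref{thm:real-nonshell} and \ref{thm:unif-nonshell} exist, nor whether
the bounded complex of a simplicial affine oriented matroid is always shellable.

\end{document}
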